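# A short proof of the integral formula for the height probabilities of the cyclic SOS model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levy-Bencheton and Terras expressed the multi-point local height probabilities of the cyclic solid-on-solid model as multiple integrals. We give a shorter proof, starting from the basic action formula of the algebraic Bethe ansatz. We show that the overlap of a ground state with an off-shell Bethe vector is asymptotically an explicit product times a Gaussian series. The integral formula then follows by summing residues, with an exponentially small error.

## 1. Introduction

Pearce and Seaton [PS] computed the one-point height probabilities of the cyclic SOS model. Lukyanov and Pugai [LP] obtained multi-point formulas for the restricted model using vertex operators. The multi-point formula for the cyclic model is due to Levy-Bencheton and Terras [LT], and as far as I know theirs is still the only derivation. Later work gives functional equations for face models [FW] and a probabilistic proof of the one-point law of the six-vertex height function [DA], but not this formula.

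The proof in [LT] starts from explicit determinant formulas for scalar products [LT1], which rest on the $F$-basis and the domain-wall partition function. It also uses fine asymptotics of the Bethe roots [LT2]. It then transforms the determinants, solves a family of twisted integral equations, evaluates two Fredholm determinants, and reduces the resulting triple sum by a chain of theta identities.

**What is new** is a proof that needs none of these computations. It rests on a product formula for overlaps (Proposition 3), which holds for three reasons.

1. By the eigenvalue equation, each Fourier component of the overlap is a determinant of functions in the image of Baxter's difference operator.
2. On each side of the real axis, one term of that operator is exponentially small. So its image is essentially a space of theta functions, and the determinant is an elliptic Vandermonde product.
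3. The unknown constants need not be computed. Quasi-periodicity makes the dependence on the height Gaussian, and orthogonality fixes the rest.

The proof covers all rational $0<\eta<1$ and improves the error $O(N^{-\infty})$ to an exponential one. The facts needed about Bethe roots, which [LT] quotes, are proved in Section 5.

The idea in item 1 is due to Belliard and Slavnov [BS]; its elliptic version, with the Fourier transform, is in [SZZ]. Cauchy determinants in the thermodynamic limit were exploited in [KK]. The passage from sums to contours follows [KMT]. For rigorous results on the Bethe roots of the six-vertex model, see [DS, Ko].

## 2. Setting and statement

### The model

Let $0<r<L$ be coprime, $\eta=r/L$, $\tau\in i\mathbb R_{>0}$, $\tilde\tau=-1/\tau$ and $\gamma=\eta\tilde\tau$. With $\theta_1(z;\tau)=-i\sum_k(-1)^ke^{i\pi\tau(k+1/2)^2+2\pi i(k+1/2)z}$, put
$$[u]=\theta_1(\eta u;\tau),\qquad \theta(z)=\theta_1(z;\tilde\tau),\qquad \vartheta(z)=\theta_1(z;\gamma).$$
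We write $\Sigma w$ for the sum of the elements of a finite set $w$.

Heights $s$ lie in $s_0+\mathbb Z$, and $\tilde s=s-\tau/(2\eta)$ is real. List the heights of a face clockwise from the top left. Its weight $W$ is $e^{-i\pi\eta\gamma(u+1/2)^2}$ times
$$[u+1],\qquad \frac{[s\pm1][u]}{[s]},\qquad \frac{[s\mp u][1]}{[s]}$$
for the faces $(s,s\pm1,s\pm2,s\pm1)$, $(s,s\pm1,s,s\mp1)$, $(s,s\pm1,s,s\pm1)$ respectively. These are the weights of [LT], up to a scalar that cancels in the theorem. They are $L$-periodic in $s$. We reduce heights modulo $L$ only in scalar products.

There are $N=2n$ rows with real inhomogeneities $x_l$. In a column with parameter $z$, the $l$-th face has $u=(z-x_l)/\gamma-1/2$. By translation we may assume $\sum x_l=0$. Put $\Xi(z)=\prod_l\theta(z-x_l)$.

A column acts from right to left. It is called $T_+$, $T_-$, $B$ or $C$ according as its height differences (right minus left) at top and bottom are $(+,+)$, $(-,-)$, $(-,+)$ or $(+,-)$. The transfer matrix is $t=T_++T_-$. Let $\hat s$ be the top height and $\delta_s$ the projector on $\hat s=s$. Let $|0\rangle$ be the sum of the configurations that increase downwards.

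For a set $w$ of $n$ points, put $Q_w(z)=\prod_j\theta(z-w_j)$ and
$$|w;s\rangle=e^{-2\pi i\eta s\Sigma w}\prod_{j=1}^n[s-j]^{-1}\;\delta_s\,B(w_1)\cdots B(w_n)|0\rangle .$$
This vector is symmetric in $w$. Our starting point is the action formula of the algebraic Bethe ansatz [FV, §3]:
$$T_\alpha(\zeta)|w;s+\alpha\rangle=\theta'(0)\sum_{\lambda\in w\cup\zeta}\operatorname*{Res}_{z=\lambda}\left[\Xi\big(z+\tfrac{\alpha\gamma}2\big)\frac{\theta(\gamma s+z-\zeta)}{\theta(\gamma s)\theta(z-\zeta)}\frac{Q_w(z-\alpha\gamma)}{Q_w(z)}\right]|w';s\rangle, \tag{1}$$
where $w'=(w\cup\zeta)\setminus\lambda$. It is usually written with $[u]$ in place of $\theta(\gamma u)$. Jacobi's transformation $[u]\propto e^{i\pi\eta\gamma u^2}\theta(\gamma u)$ produces the factor $e^{2\pi i\eta((s+\alpha)\Sigma w-s\Sigma w')}$, which is absorbed in the definition of $|w;s\rangle$. It also produces a constant common to $T_\pm$, which we drop.

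### The ground states

For $h=\frac12,1$, let
$$\varphi_h(z)=\frac i{2\pi}\log\frac{\theta(h\gamma+z)}{\theta(h\gamma-z)}-2h\eta z,\qquad \varphi_h(0)=0 .$$
We consider the ground-state Bethe equations with an arbitrary real twist $b$:
$$Y(v_j)=j-\tfrac{n+1}2+2(1-\eta)b,\qquad Y(z)=\sum_{l=1}^N\varphi_{1/2}(z-x_l)-\sum_{k=1}^n\varphi_1(z-v_k). \tag{2}$$
To a real solution $v=v^b$ we attach the following, with an index $b$ when needed:
$$Q=Q_v,\qquad \Pi(z)=\prod_j\vartheta(z-v_j),\qquad \Omega^s=e^{2\pi i((1-\eta)b+\eta\Sigma v)s},$$
$$X_\pm(z)=\Omega^{\pm1}\Xi(z\pm\tfrac\gamma2)Q(z\mp\gamma),\qquad X=X_++X_-,$$
$$p_\pm=X_\pm/X,\qquad \Lambda=X/Q,\qquad E=X/\Pi .$$

Let $\mathcal S$ be the strip $|\operatorname{Im}z|<y_0:=\min(|\gamma|,|\tilde\tau|/2)$. Note that $y_0>|\gamma|/2$.

The symbol $\varepsilon$ denotes $e^{-\mathrm{const}\cdot N}$. The rate may decrease from line to line, so powers of $N$ are absorbed. Estimates are uniform in the $x_l$, the twists and all real parts. Unless stated otherwise, they are locally uniform in imaginary parts.

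**Lemma 1.** *For large $N$ and all real $a,b$:*

*(a) The system (2) has a unique real solution. Its Jacobian is invertible, it is analytic in $b$, its points are distinct modulo 1, and $\Sigma v^b=b+O(\varepsilon)$.*

*(b) The zeros of $X$ in $\mathcal S$ are the $v_j$ modulo 1, and they are simple. The residues of $p_\pm$ there are $O(1)$. For $z\in\mathcal S$ with $\pm\operatorname{Im}z>0$, we have $p_\pm=1+O(\varepsilon)$ and $p_\mp=O(\varepsilon)$.*

*(c) In $\mathcal S$, $E_b/E_a=1+O(\varepsilon)$. The function $\Pi_a/\Pi_b$ is $O(1)$ in $\mathcal S\setminus\mathbb R$, and its residues on $\mathbb R$ are $O(1)$.*

By (1) and its mirror image,
$$|b\rangle=\sum_s\Omega_b^s|v^b;s\rangle,\qquad \langle b|=\sum_s e^{-2\pi i(1-\eta)bs}\prod_{j=0}^{n-1}[s+j]\;\langle0|C(v^b_1)\cdots C(v^b_n)\,\delta_s$$
are eigenvectors of $t(z)$ with eigenvalue $\Lambda_b(z)$. If $b-a\in\frac1{L-r}\mathbb Z$, then $\langle a|\delta_s|b\rangle$ is $L$-periodic in $s$, and $\langle a|b\rangle$ denotes its sum over a period.

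The Bethe ground states of [LT] are $e^{-i\pi\mathsf k\hat s}|b\rangle$ with $b=\frac{L\mathsf k+rn+2\ell}{2(L-r)}$. The *flat states*, for $\mathsf e\in\{0,1\}$ and $0\le\mathsf t<L-r$, are
$$|\mathsf e,\mathsf t\rangle=\frac1{\sqrt{2(L-r)}}\sum_{\mathsf k=0}^1\sum_{\ell=0}^{L-r-1}(-1)^{\mathsf{ke}}\,e^{-i\pi\frac{r\mathsf k+2\ell}{L-r}(s_0+\mathsf t)}\,e^{-i\pi\mathsf k\hat s}\frac{|b\rangle}{\sqrt{\langle b|b\rangle}}. \tag{3}$$
The bras are defined with the reciprocal exponentials. We take the square root continuous in $b$; its sign is left implicit in [LT].

Definition (3) presupposes $\langle b|b\rangle\ne0$. This holds by Lemma 1(a), because $\langle b|b\rangle$ is a nonzero multiple of the Jacobian determinant of (2) [LT1]. That norm formula is used for nothing else.

Fix $m\ge0$ and heights $s_1,\dots,s_{m+1}$ with $\alpha_k=s_{k+1}-s_k=\pm1$. Put
$$\mathcal O=\delta_{s_1}T_{\alpha_1}(\zeta_1)\cdots T_{\alpha_m}(\zeta_m)\prod_k t(\zeta_k)^{-1}.$$
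In [LT], the probability of these heights along a path of adjacent sites, in a flat state, is defined as $\langle\mathsf e,\mathsf t|\mathcal O|\mathsf e,\mathsf t\rangle$. A step down or up across row $l$ has $\zeta_k=x_l+\gamma/2$ or $x_l-\gamma/2$. A step to the right has the column parameter, which is assumed there to be of one of these forms. We adopt this definition. As in [LT], the dominance of these states in the spectrum is not part of the theorem.

### The formula

For $\mu\in s_0+\mathbb Z$, put
$$P_\mu(s,Z)=\frac{\theta(\gamma s)\,e^{i\pi\gamma(\mu-s)^2-2\pi i(\mu-s)Z}}{\theta_2(0;\gamma)\,\theta_1(\gamma\mu;\tilde\tau-\gamma)} . \tag{4}$$
Since $\gamma s=\gamma\tilde s-\frac12$, we have $P_\mu(s,0)>0$. Moreover
$$\sum_{s\in s_0+\mathbb Z}P_\mu(s,0)=1,\qquad P_{\mu+L-r}(s+L,Z)=e^{2\pi irZ}P_\mu(s,Z). \tag{5}$$
For the first identity, insert the series for $\theta(\gamma s)$ and complete the square in $\mu-s$. The second is quasi-periodicity, as $\gamma L=r\tilde\tau$ and $\gamma(L-r)=r(\tilde\tau-\gamma)$.

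With $j_0=s_0+\mathsf t-s+\mathsf e$, define
$$\bar P(s,Z)=2\sum_{p\in\mathbb Z:\ Lp+j_0\text{ even}}P_{s_0+\mathsf t+(L-r)p}(s,Z), \tag{6}$$
and
$$I(\lambda)=\prod_{k=1}^m\frac{\theta(\gamma s_k+\lambda_k-\zeta_k)}{\theta(\gamma s_k)}\prod_{k<j}\frac{\theta(\lambda_k-\zeta_j-\alpha_k\gamma)\,\theta(\lambda_j-\zeta_k)}{\theta(\lambda_k-\lambda_j-\alpha_k\gamma)\,\theta(\zeta_j-\zeta_k)}\cdot\frac{\prod_{k<j}\vartheta(\lambda_k-\lambda_j)\vartheta(\zeta_j-\zeta_k)}{\prod_{j,k}\vartheta(\lambda_j-\zeta_k)} .$$
Let $\mathcal C_+$ be $[-\frac12,\frac12]$ together with small clockwise circles around the $\zeta_j$ above the real axis. Let $\mathcal C_-$ be the same segment with small anticlockwise circles around those below it.

Call points *generic* if no nontrivial integer combination of their imaginary parts lies in $|\gamma|(\mathbb Q+\mathbb Q\tilde s_0)$. For generic $\zeta\in\mathcal S^m$, put
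$$\mathbf P(\zeta)=\prod_{k=1}^m\left(-\alpha_k\frac{\vartheta'(0)}{2\pi i}\int_{\mathcal C_{\alpha_k}}d\lambda_k\right)I(\lambda)\,\bar P(s_1,\Sigma\lambda-\Sigma\zeta). \tag{7}$$

**Theorem 2.** *The function $\mathbf P$ extends holomorphically to $\mathcal S^m$, and there*
$$\langle\mathsf e',\mathsf t'|\mathcal O|\mathsf e,\mathsf t\rangle=\delta_{\mathsf{ee}'}\delta_{\mathsf{tt}'}\,\mathbf P(\zeta)+O(\varepsilon).$$

This contains the result of [LT, §6]. Their integrand $\widetilde G\,\bar{\mathcal S}_m$ is obtained by listing first the $\lambda_k$ with $\alpha_k=-1$, by increasing $k$, and then the others by decreasing $k$. Their outer integrals, needed for degenerate $\zeta$, are Cauchy's formula for the holomorphic extension.

To recover their closed form of $\bar P$, put
$$\tau_*=\frac\tau{r(L-r)},\qquad \Delta=\frac{\tilde s_0+\mathsf t}{L-r}-\frac{\tilde s}L+\frac{Z\tau}r,\qquad \mathcal K=\frac{e^{i\pi(2\eta\tilde sZ+\frac{L-r}rZ^2\tau)}\,\theta_4(\eta\tilde s;\tau)}{L\,\theta_4(0;\frac Lr\tau)\,\theta_4\big(\frac{r(\tilde s_0+\mathsf t)}{L-r};\frac{L\tau}{L-r}\big)} .$$
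Jacobi's transformation turns the summand of (6) into $\mathcal K(-i\tau_*)^{-1/2}e^{-i\pi(\Delta+p)^2/\tau_*}$. For even $L$, therefore, $\bar P$ is $0$ if $j_0$ is odd and $2\mathcal K\theta_3(\Delta;\tau_*)$ if $j_0$ is even. For odd $L$ it is $\mathcal K\theta_3(\frac{\Delta-j_0}2;\frac{\tau_*}4)$. These are the three expressions in [LT].

## 3. The product formula

Put $\chi=\vartheta/\theta$. This function is even, and it is holomorphic and nonzero in $\mathcal S$. Let
$$\nu(w)=\prod_jE_0(w_j)\prod_{j<k}\chi(w_j-w_k).$$
By Lemma 1(c), replacing $E_0$ by any $E_b$ multiplies $\nu$ by $1+O(\varepsilon)$. From now on, $s$ and $b-a$ stay bounded.

**Proposition 3.** *Let $w$ be obtained from $v^b$ by replacing a bounded number of roots, possibly none, by generic points of $\mathcal S$ with fixed imaginary parts. Put $Z=\Sigma v^a-\Sigma w$. Then*
$$S_s(w):=\Omega_a^s\langle a|w;s\rangle=\frac{\langle a|a\rangle}{L-r}\,\frac{\nu(w)}{\nu(v^a)}\Big[\sum_\mu P_\mu(s,Z)+O(\varepsilon)\Big]. \tag{8}$$

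*Proof.* Unindexed functions refer to the twist $a$.

**Step 1: the eigenvalue equation.** Fix an irrational real $c$. For arbitrary $w$, put
$$\Phi_s(w)=\frac{\theta(\gamma s+c+Z)}{\theta(\gamma s)}\,S_s(w)\prod_{j<k}\theta(w_j-w_k).$$
Periodicity of the weights gives $S_{s+L}=e^{2\pi irZ}S_s$, so $\Phi_{s+L}=e^{-2\pi irc}\Phi_s$. Hence $\Phi_s=\sum_\kappa\kappa^{s_0-s}\Phi^\kappa$, summed over the $L$ solutions of $\kappa^L=e^{2\pi irc}$. Since $c$ is irrational, $\kappa\ne-1$ and $\kappa\ne e^{2\pi ic}$.

Take $n+1$ distinct points $w_0,\dots,w_n$, and let $w^k$ be this list without $w_k$. Evaluate $\langle a|t(w_j)|w^j;s\rangle$ by acting to the left, and again by (1). This gives
$$\sum_k\frac1{\prod_{l\ne k}\theta(w_k-w_l)}\left[\sum_{\alpha=\pm1}\Omega^\alpha\Xi\big(w_k+\tfrac{\alpha\gamma}2\big)q(w_k-\alpha\gamma)\frac{S_{s-\alpha}(w^k)}{\theta(\gamma s-\alpha\gamma)}-\Lambda(w_k)q(w_k)\frac{S_s(w^k)}{\theta(\gamma s)}\right]=0 \tag{9}$$
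for $q(z)=\theta(z-w_j+\gamma s)\prod_{l\ne j}\theta(z-w_l)$. These $n+1$ functions are theta functions of order $n+1$ with the same multipliers. Their values at the $w_k$ show that they are independent. So (9) holds for every theta function with these multipliers.

Let $\mathcal U$ be the space of 1-periodic meromorphic functions $\sigma$ with $\sigma(z+\tilde\tau)=e^{2\pi ic}\sigma(z)$ and $Q\sigma$ entire. It has dimension $n$. For $\sigma\in\mathcal U$ we may take
$$q(z)=\theta(z+\gamma s+c+\Sigma v^a-w_0-\dots-w_n)\,Q(z)\sigma(z).$$
At $z=w_k-\alpha\gamma$, the first factor is the numerator in the definition of $\Phi_{s-\alpha}(w^k)$. Multiply (9) by $\prod_{j<k}\theta(w_j-w_k)$ and take the $\kappa$-component. The result is
$$\sum_k(-1)^k(X\mathcal D\sigma)(w_k)\,\Phi^\kappa(w^k)=0,\qquad \mathcal D\sigma(z)=\kappa p_+(z)\sigma(z-\gamma)+\kappa^{-1}p_-(z)\sigma(z+\gamma)-\sigma(z).$$

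Step 2 will show that $\mathcal D$ is injective. For almost all points we then have $n$ independent equations for the $n+1$ numbers $\Phi^\kappa(w^k)$. By Cramer's rule, the ratio of $\Phi^\kappa$ to the determinant below does not change when one variable is changed. So, for a basis $(\sigma_k)$ of $\mathcal U$,
$$\Phi^\kappa(w)=\mathrm{const}\cdot\det\big[(X\mathcal D\sigma_k)(w_j)\big]. \tag{10}$$

**Step 2: the image of $\mathcal D$.** Let $g$ be 1-periodic and holomorphic on a closed strip containing the horizontal lines $\Gamma$ and $\Gamma+ih$. If $|\omega|=1$ and $\omega\ne1$, then, with norms taken over one period,
$$\|g\|_{L^2(\Gamma)}\le \mathrm{const}(\omega)\,\|g-\omega g(\cdot+ih)\|_{L^2(\Gamma)} . \tag{11}$$
Indeed, the $k$-th Fourier coefficient is multiplied by $1-\omega e^{-2\pi kh}$, which stays away from $0$.

Choose $y\in(|\gamma|/2,y_0)$ outside $|\gamma|\mathbb Q$, as close to $y_0$ as needed, and then a small $\delta>0$. Let $\|\cdot\|$ be the $L^2$ norm on the two lines $\operatorname{Im}z=\pm\delta$. By Cauchy's formula, $\sigma=O(\|\sigma\|)$ at distance at least $2\delta$ from $\mathbb R+\tilde\tau\mathbb Z$. Lemma 1(b) therefore gives
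$$\mathcal D\sigma(z)=\kappa^{\pm1}\sigma(z\mp\gamma)-\sigma(z)+O(\varepsilon\|\sigma\|)\qquad\text{for }\pm\operatorname{Im}z\in\{\delta,\ y,\ |\gamma|-y\}. \tag{12}$$
We have $\sigma(z\mp\gamma)=e^{\mp2\pi ic}\sigma(z\pm(\tilde\tau-\gamma))$, and $\sigma$ is holomorphic for $0<\pm\operatorname{Im}z<|\tilde\tau|$. Since $\kappa\ne e^{2\pi ic}$, (11) and (12) on the lines $\operatorname{Im}z=\pm\delta$ give $\|\sigma\|=O(\|\mathcal D\sigma\|)$. In particular $\mathcal D$ is injective.

Let $\mathcal V$ be the space of 1-periodic meromorphic functions $f$ with $f(z+\gamma)=-\kappa f(z)$ and $\Pi f$ entire. Write $-\kappa=e^{2\pi i\beta_\kappa}$, so that $\beta_\kappa\in\mathbb R\setminus\mathbb Z$. Then $\mathcal V$ has the basis $\vartheta(z-v^a_j-\beta_\kappa)/\vartheta(z-v^a_j)$.

Let $f\in\mathcal V$ have the same residues at the roots as $\mathcal D\sigma$. Then $g=\mathcal D\sigma-f$ is holomorphic in $\mathcal S$. The main terms of (12) cancel in $\mathcal D\sigma(z)+\kappa^{\pm1}\mathcal D\sigma(z\mp\gamma)$, so
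$$g(z)+\kappa^{\pm1}g(z\mp\gamma)=O(\varepsilon\|\sigma\|)\qquad\text{on }\operatorname{Im}z=\pm y .$$
By (11) and Cauchy's formula, $g=O(\varepsilon\|\sigma\|)=O(\varepsilon\|\mathcal D\sigma\|)$ between these lines. Hence $\sigma\mapsto f$ is an isomorphism $\mathcal U\to\mathcal V$, and
$$\mathcal D\sigma=f+O(\varepsilon\|f\|)\quad\text{in }\mathcal S. \tag{13}$$

**Step 3: the determinant is a product.** Let $w$ be as in the proposition, with at least one root replaced. Then $\vartheta(Z+\beta_\kappa)$ and $\theta(\gamma s+c+Z)$ stay away from $0$.

Let $f_k$ correspond to $\sigma_k$. The ratio of $\det[(\Pi\mathcal D\sigma_k)(w_j)]$ to $\det[(\Pi f_k)(w_j)]$ does not depend on the basis. We compute it in the Lagrange basis
$$(\Pi f_k)(z)=\vartheta(z-w_k-Z-\beta_\kappa)\prod_{l\ne k}\vartheta(z-w_l),$$
for which the second matrix is diagonal. By Lemma 1(c), $\|f_k\|=O(1)$ and $\Pi(w_j)/\prod_{l\ne j}\vartheta(w_j-w_l)=O(1)$. By (13), the ratio is therefore $\det[\delta_{jk}+O(\varepsilon)]=1+O(\varepsilon)$.

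In a fixed basis, $\det[(\Pi f_k)(w_j)]$ is a constant times $\vartheta(Z+\beta_\kappa)\prod_{j<k}\vartheta(w_j-w_k)$, by comparison of zeros and multipliers. This is the elliptic Vandermonde determinant. Since $X=E\Pi$, (10) becomes
$$\frac{\theta(\gamma s+c+Z)}{\theta(\gamma s)}\frac{S_s(w)}{\nu(w)}=H_s(Z)+O(\varepsilon\|H\|),\qquad H_s(Z)=\sum_\kappa K_\kappa\,\kappa^{s_0-s}\vartheta(Z+\beta_\kappa). \tag{14}$$
The constants $K_\kappa$ do not depend on $b$ or $w$, and $\|H\|=\max|K_\kappa|$.

**Step 4: the dependence on the height is Gaussian.** From its definition,
$$H_{s-1}(Z+\gamma)=e^{-i\pi\gamma-2\pi iZ}H_s(Z),\qquad H_{s+L}=e^{-2\pi irc}H_s . \tag{15}$$

Take $w=(z,v^a_2,\dots,v^a_n)$. Then $S_s(w)/\nu(w)$ is holomorphic for $z\in\mathcal S$, and it is 1-periodic by (10). By the maximum principle, (14) holds for all $z\in\mathcal S$. So $H_s(Z)=O(\varepsilon\|H\|)$ whenever $\theta(\gamma s+c+Z)=0$ and $|\operatorname{Im}Z|\le|\gamma|/2$.

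With $s$ taken modulo $L$ and $Z$ modulo 1, these are finitely many linear forms in $(K_\kappa)\in\mathbb C^L$, independent of $N$ and $a$. After changing $H$ by $O(\varepsilon\|H\|)$, we may assume that they vanish exactly. By (15), $H_s$ then vanishes at every zero of $\theta(\gamma s+c+Z)$.

Thus $\theta(\gamma s)H_s(Z)/\theta(\gamma s+c+Z)$ is entire and 1-periodic in $Z$. Write its Fourier series as $\sum_\mu g_\mu P_\mu(s,Z)$. Each $P_\mu(s,Z)/\theta(\gamma s)$ satisfies the first relation in (15), so $g_\mu$ does not depend on $s$. The second relation and (5) give $g_{\mu+L-r}=g_\mu$. The norms $\|H\|$ and $\|g\|=\max|g_\mu|$ are equivalent, as the space is fixed and finite-dimensional. Hence
$$S_s(w)/\nu(w)=\sum_\mu g_\mu P_\mu(s,Z)+O(\varepsilon\|g\|). \tag{16}$$
By the maximum principle in $w_1$, this also holds for $w=v^b$.

**Step 5: orthogonality.** Let $b=a+d$ with $d\in\frac1{L-r}\mathbb Z$ and $0\le d<1$. We have $(\Omega_b/\Omega_a)^s=e^{2\pi ids}+O(\varepsilon)$ and $e^{2\pi ids}P_\mu(s,-d)=e^{2\pi id\mu}P_\mu(s,0)$. So, up to $O(\varepsilon\|g\|)$,
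$$\frac{\langle a|b\rangle}{\nu(v^b)}=\sum_{s\bmod L}\ \sum_\mu g_\mu e^{2\pi id\mu}P_\mu(s,0)=\sum_{\mu\bmod (L-r)}g_\mu e^{2\pi id\mu}. \tag{17}$$
The last step uses (5): the summand is invariant under $(s,\mu)\mapsto(s+L,\mu+L-r)$, so we may sum over all $s$ and one period of $\mu$.

We claim that $\langle a|b\rangle=0$ if $d\neq0$. This is clear when $\Lambda_a\ne\Lambda_b$. If $\Lambda_a=\Lambda_b$, then $\Xi(z-\gamma/2)$ divides
$$\Omega_aQ_a(z-\gamma)Q_b(z)-\Omega_bQ_b(z-\gamma)Q_a(z).$$
This function is not zero, because $v^a\ne v^b$ modulo 1. Both functions are theta functions of order $N$, and comparing the sums of their zeros gives $\Sigma v^a+\Sigma v^{a+d}\in\mathbb Z$. By Lemma 1(a), this happens only for isolated $a$. The claim follows by continuity in $a$.

Fourier inversion in (17) now gives $g_\mu=\frac{\langle a|a\rangle}{(L-r)\nu(v^a)}+O(\varepsilon\|g\|)$ for all $\mu$. So (16) is (8). ∎

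## 4. Proof of Theorem 2

### Normalisation

We first show that
$$\sqrt{\langle b|b\rangle}\big/\sqrt{\langle a|a\rangle}=\frac{\nu(v^b)}{\nu(v^a)}\,(1+O(\varepsilon)). \tag{18}$$

Fix $s$ and put $S(a,b)=\Omega_a^s\langle a|v^b;s\rangle$ and $Z=\Sigma v^a-\Sigma v^b$. Up to a constant, $S(a,b)$ is $e^{2\pi i\eta sZ}$ times the partition function of $n$ columns $C$ followed by $n$ columns $B$. The boundary heights are fixed and mirror symmetric.

Every face of this lattice has $\bar u=-1-u$, and every height has $\bar h=h+1/\gamma$. Inspection of the three types of face gives
$$\overline{W(h_1,h_2,h_3,h_4)}=(h_2-h_1)(h_4-h_3)\frac{[h_2]}{[h_1]}\,e^{i\pi\eta\{h_2-h_4+\bar u(h_1-h_2+h_3-h_4)\}}\,W(h_2,h_1,h_4,h_3).$$
Over the lattice, the prefactors telescope to a constant times $e^{2\pi i\eta Z/\gamma}$. Indeed, $h_1-h_2+h_3-h_4$ sums to $0$ along a row, to $2$ down a column $B$, and to $-2$ down a column $C$. As $\bar s=s+1/\gamma$, we obtain
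$$\overline{S(a,b)}=\mathrm{const}\cdot S(b,a),$$
with a constant independent of $a$ and $b$.

Divide this identity by its case $b=a$ and insert (8). Since $P_\mu(s,0)>0$, the sum $\sum_\mu P_\mu(s,b-a)$ is the complex conjugate of $\sum_\mu P_\mu(s,a-b)$. It stays away from $0$ for $b-a$ in a fixed neighbourhood of $0$. Also, $\nu(v^b)$ is real, nonzero and continuous in $b$. This proves the square of (18) for such $b-a$, and (18) itself by continuity. Finitely many steps give it for bounded $b-a$.

### Summing residues

Let $\zeta$ be generic, with fixed imaginary parts. Unindexed functions now refer to the twist $b$. Applying (1) $m$ times gives
$$\mathcal O|b\rangle=\Omega^{s_1}\sum_\lambda\theta'(0)^m\operatorname{Res}_\lambda R\;|w;s_1\rangle,\qquad w=(v\cup\zeta)\setminus\lambda .$$
The sum is over distinct $\lambda_k\in v\cup\{\zeta_k,\dots,\zeta_m\}$, the residue is taken in all $m$ variables, and
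$$R=\prod_k\frac{X_{\alpha_k}(\lambda_k)}{Q(\lambda_k)\Lambda(\zeta_k)}\frac{\theta(\gamma s_k+\lambda_k-\zeta_k)}{\theta(\gamma s_k)\theta(\lambda_k-\zeta_k)}\prod_{k<j}\frac{\theta(\lambda_k-\zeta_j-\alpha_k\gamma)\,\theta(\lambda_k-\lambda_j)}{\theta(\lambda_k-\lambda_j-\alpha_k\gamma)\,\theta(\lambda_k-\zeta_j)} .$$
Since $E(z)\prod_l\chi(z-v_l)=\Lambda(z)$, we have, up to a factor $1+O(\varepsilon)$,
$$\frac{\nu(w)}{\nu(v)}=\chi(0)^m\prod_k\frac{\Lambda(\zeta_k)}{\Lambda(\lambda_k)}\cdot\frac{\prod_{k<j}\chi(\lambda_k-\lambda_j)\chi(\zeta_j-\zeta_k)}{\prod_{j,k}\chi(\lambda_j-\zeta_k)} .$$
The product of this expression with $\theta'(0)^mR$ is
$$\vartheta'(0)^m\,I(\lambda)\prod_kp_{\alpha_k}(\lambda_k).$$
We may now let every $\lambda_k$ run over all of $v\cup\zeta$. The extra residues vanish because of the factors $\vartheta(\lambda_k-\lambda_j)$ and $\theta(\lambda_j-\zeta_k)$ in $I$.

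Apply $\langle a|$, and use (8) and (18). There are $O(N^m)$ terms with bounded coefficients, so the total error is $O(\varepsilon)$.

For $g$ 1-periodic, bounded and holomorphic near $\mathbb R$, Lemma 1(b) gives
$$\sum_j\operatorname{Res}_{v_j}(p_\alpha g)=\frac1{2\pi i}\Big(\int_{[0,1]-i\delta}-\int_{[0,1]+i\delta}\Big)p_\alpha g=-\frac\alpha{2\pi i}\int_0^1g+O(\varepsilon).$$
Up to $O(\varepsilon)$, $p_\alpha(\zeta_j)$ is $1$ if $\alpha\operatorname{Im}\zeta_j>0$ and $0$ otherwise. So the sum over $\lambda_k$ becomes $-\frac{\alpha_k}{2\pi i}\int_{\mathcal C_{\alpha_k}}$. Let $\mathbf P_\mu$ be the integral (7) with $P_\mu$ in place of $\bar P$. We have proved
$$\frac{\langle a|\mathcal O|b\rangle}{\sqrt{\langle a|a\rangle}\sqrt{\langle b|b\rangle}}=\frac1{L-r}\sum_\mu e^{2\pi i(b-a)\mu}\,\mathbf P_\mu+O(\varepsilon). \tag{19}$$

### Passing to the flat states

Insert (19) in (3). The operator $e^{-i\pi\mathsf k\hat s}$ commutes with $\mathcal O$ and contributes $e^{-i\pi\mathsf ks_1}$. The factor $e^{i\pi rn\mu/(L-r)}$ in $e^{2\pi ib\mu}$ cancels against the bra. The ket then contributes the character sum
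$$\sum_{\mathsf k,\ell}(-1)^{\mathsf k(\mathsf e+\mu-s_1)}\,e^{i\pi\frac{r\mathsf k+2\ell}{L-r}(\mu-s_0-\mathsf t)} .$$
This equals $2(L-r)$ if $\mu$ occurs in (6) for $(\mathsf e,\mathsf t)$, and $0$ otherwise. The bra contributes the same for $(\mathsf e',\mathsf t')$. Each $\mu$ occurs for exactly one pair, so the theorem holds for generic $\zeta$.

Finally, the matrix element is holomorphic on $\mathcal S^m$, since $\Lambda$ has no zeros in $\mathcal S$. It is also 1-periodic in each $\zeta_k$. We have shown that it converges exponentially fast on $\{\operatorname{Im}\zeta_k=\pm y_k\text{ for all }k\}$ whenever $iy_1,\dots,iy_m$ are generic. By the maximum principle it converges exponentially fast in between. The limit is the required holomorphic extension of $\mathbf P$. ∎

## 5. Proof of Lemma 1

**Preliminaries.** Let $\varphi_0$ be $\varphi_{1/2}$ with $(\tilde\tau,\eta)$ replaced by $(2\gamma,\frac12)$, and put $Y_0(z)=\sum_l\varphi_0(z-x_l)$. By the product formula for $\theta_1$, the $k$-th Fourier coefficients of $\varphi_h'$ (for $h=\frac12,1$) and of $\varphi_0'$ are
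$$\frac{\sinh\pi k(|\tilde\tau|-2h|\gamma|)}{\sinh\pi k|\tilde\tau|}\qquad\text{and}\qquad\frac1{2\cosh\pi k|\gamma|}.$$
Hence the periodic parts satisfy $\tilde\varphi_{1/2}-\tilde\varphi_1*\varphi_0'=\tilde\varphi_0$. The Fourier transform of $\sinh(px)/\sinh(qx)$ is positive for $0<p<q$. So Poisson summation shows that $\varphi_0'>0$ and that $\varphi_1$ is monotone, with $\int_0^1|\varphi_1'|=|1-2\eta|<1$.

For $h=\frac12,1$, the modulus $|e^{2\pi i\varphi_h}|$ is 1-periodic and equals $1$ on the lines $\operatorname{Im}z=0$ and $\operatorname{Im}z=|\tilde\tau|/2$. Between these lines, the maximum principle gives
$$|e^{2\pi i\varphi_{1/2}}|<1,\qquad\text{and}\qquad|e^{-2\pi i\varphi_1}|\le1\ \text{ if }\eta\ge\tfrac12 . \tag{20}$$
Applied to $\varphi_0$, the first inequality gives $e^{2\pi iY_0}=O(\varepsilon)$ for $0<\operatorname{Im}z<|\gamma|$.

**(a)** Parametrise real $n$-tuples by $\xi\in\mathbb R^n$ through
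$$Y_0(v_j)=j-\tfrac{n+1}2+b+\xi_j .$$
First let $\xi=0$. Then the $v_j$ are the zeros of $1+(-1)^ne^{2\pi i(Y_0-b)}$ near $\mathbb R$, modulo 1. For $g$ 1-periodic and holomorphic in a fixed strip around $\mathbb R$, the residue theorem gives
$$\sum_jg(v_j)=\int_0^1gY_0'+O(\varepsilon\sup|g|). \tag{21}$$
Take $g=Y_0-nz$, for which the integral vanishes, and then $g=\tilde\varphi_1(z-\cdot)$. This yields
$$\Sigma v=b+O(\varepsilon),\qquad Y(z)=Y_0(z)+(1-2\eta)b+O(\varepsilon). \tag{22}$$

For general $\xi$, the system (2) reads $\xi=M(\xi)$, where $M_j(\xi)=Y_0(v_j)+(1-2\eta)b-Y(v_j)$. Since $\varphi_1$ is monotone, $Y(z)$ lies between its values for the two constant vectors $\pm\|\xi\|_\infty$. These vectors merely shift $b$, so (22) gives
$$\|M(\xi)\|_\infty\le|1-2\eta|\,\|\xi\|_\infty+O(\varepsilon).$$
Thus every real solution has $\xi=O(\varepsilon)$. Its points are therefore distinct modulo 1, and it satisfies (21) and (22).

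The same bound shows that $M$ preserves the cube $\|\xi\|_\infty\le1$. On this cube each $v_j$ moves by $O(1/N)$, so $Y'-Y_0'=O(1)$ and
$$\frac{\partial M_j}{\partial\xi_k}=-\frac{\varphi_1'(v_j-v_k)}{Y_0'(v_k)}+\delta_{jk}\,O(1/N).$$
The absolute row sums are Riemann sums tending to $|1-2\eta|$. So $M$ is a contraction for large $N$. This gives existence, uniqueness, invertibility of the Jacobian, and analyticity in $b$.

**(b)** From the definitions, $X_-/X_+=(-1)^ne^{2\pi i(Y-2(1-\eta)b)}$. This is $O(\varepsilon)$ in the upper half of $\mathcal S$. For $\eta\ge\frac12$, use (20). For $\eta<\frac12$, $\varphi_1$ is holomorphic in $\mathcal S$, so (22) holds for $Y-Y_0$ throughout $\mathcal S$. Moreover $X_+$ has no zeros in the closed upper half of $\mathcal S$. The lower half follows by complex conjugation.

In a thin strip around $\mathbb R$, (22) gives $\operatorname{Re}Y'\ge\mathrm{const}\cdot N$, so $|X_-/X_+|=1$ only on $\mathbb R$. Since $Y(z+1)=Y(z)+n$, the zeros of $X$ are exactly the $v_j$ modulo 1. They are simple, and $\operatorname{Res}_{v_j}p_\pm=\mp1/(2\pi iY'(v_j))$.

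**(c)** For $0<\pm\operatorname{Im}z<|\tilde\tau|$, the function $x\mapsto\log\theta(z-x)\mp i\pi x$ is 1-periodic. So (21) gives $Q_b/Q_a=e^{\pm i\pi(b-a)}+O(\varepsilon)$ there. The same holds for $\Pi_b/\Pi_a$ when $0<\pm\operatorname{Im}z<|\gamma|$.

With (b) and $\Omega_b/\Omega_a=e^{2\pi i(b-a)}+O(\varepsilon)$, this gives $E_b/E_a=1+O(\varepsilon)$ off the real axis. The maximum principle extends it to all of $\mathcal S$. Finally,
$$\frac{\Pi_a}{\Pi_b}=\frac{E_b}{E_a}\sum_\pm p^b_\pm\,\frac{X^a_\pm}{X^b_\pm},$$
and $X^a_\pm/X^b_\pm=O(1)$ on $\mathbb R$. The bound on the residues now follows from (b). ∎
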